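\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\it Definition}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the characterization of monotonicity equivalence for continuous-time Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Machida determined the finite connected posets on which every stochastically monotone continuous-time Markov process is realizably monotone, and thereby settled a conjecture of Dai Pra, Louis and Minelli. We give a short proof of the whole characterization. It assumes only Strassen's coupling theorem and the standard descriptions of the two kinds of monotonicity by generators.

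\medskip\par\noindent
{\em AMS\/} 2020 {\em subject classifications.\/}
Primary 60J27; secondary 60E05, 06A06.
\end{abstract}

\section{Introduction}

Let $\mathcal S$ be a finite partially ordered set (poset), and let $\delta_x$ denote the unit mass at $x$. For two possibly signed measures on $\mathcal S$ of equal total mass, write $\mu\preceq\nu$ if $\mu(U)\le\nu(U)$ for all up-sets $U$. A \emph{system} is a family $P=(P_\alpha:\alpha\in\mathcal A)$ of nonnegative measures on $\mathcal S$ with a common total mass, indexed by a finite poset $\mathcal A$. It is \emph{stochastically monotone} if $\alpha\le\beta$ implies $P_\alpha\preceq P_\beta$. It is \emph{realizably monotone} if
\[
 P_\alpha=\sum_\varphi\gamma(\varphi)\,\delta_{\varphi(\alpha)},\qquad\alpha\in\mathcal A,
\]
for some nonnegative weights $\gamma$ on the monotone maps $\varphi:\mathcal A\to\mathcal S$. After normalization, this says that the $P_\alpha$ are the marginals of a random monotone map.

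Fill and Machida~\cite{fm} proved that the two properties coincide for all transition matrices on $\mathcal S$ exactly when $\mathcal S$ is acyclic. Dai Pra, Louis and Minelli~\cite{dlm} posed the question in continuous time (see Section~\ref{s:markov}), where some cycles turn out to be harmless. The complete answer is due to Machida~\cite[Proposition~1.2]{m}.

\begin{proposition}\label{main}
A finite connected poset has monotonicity equivalence in continuous time if and only if it is {\rm(i)} acyclic, {\rm(ii)} a Y-glued bipartite (Definition~\ref{d:y}), or {\rm(iii)} a W-glued diamond (Definition~\ref{d:w}).
\end{proposition}

The proof in~\cite{m} draws on three other papers. From~\cite{dlm} it takes counterexamples for crowns and for several small posets, the latter coming from a computer-assisted classification, and their extensions to larger posets. From~\cite{fm} it takes a forbidden-subposet characterization of the posets with an acyclic extension, and an interpolation theorem for measures on trees. From~\cite{classw} it takes the recursive inverse transforms, which are then modified in several stages to handle case~(iii).

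We assume none of these results. The simplification has two main sources. For necessity, one test process, which exchanges the two ends of an edge, deals with cycles of every length and shape at once (Lemma~\ref{l:swap}). For sufficiency in case~(iii), it is enough to find one monotone map that can be subtracted from the generator, and such a map is obtained by taking maxima in a chain (Lemma~\ref{l:peel}).

The remaining test systems are those of~\cite[Lemmas~2.2, 3.5 and~3.6]{m}, some of which go back to~\cite{fm}. We use them under hypotheses that make it unnecessary to discuss how two subposets overlap. The treatment of case~(ii) by inserting a measure at a new vertex also follows~\cite{fm,m}; here that measure is given by a direct recursion.

The acyclic case is settled in Section~\ref{s:markov}. The other posets are divided according to whether they contain a diamond. Propositions~\ref{p:y} and~\ref{p:w} treat the two possibilities and complete the proof of Proposition~\ref{main}.

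\subsection{Poset subclasses}

We denote by $S$ the Hasse diagram of $\mathcal S$, regarded as an undirected graph, and also its vertex set. It is always assumed connected, and $\mathcal S$ is \emph{acyclic} if $S$ is a tree. We write $x\parallel y$ for incomparable elements and $[x,y]$ for $\{z:x\le z\le y\}$. The following names always refer to induced subposets.
\begin{itemize}
\item A \emph{diamond} $(a,b,c,d)$ has $a<b,c<d$ and $b\parallel c$.
\item A \emph{bowtie} $(e,f;g,h)$ has $e,f<g,h$, $e\parallel f$ and $g\parallel h$. Its \emph{bottoms} are $e,f$ and its \emph{tops} are $g,h$.
\item A \emph{Y-poset} has $e<f<g,h$ and $g\parallel h$.
\end{itemize}
Thus $\mathcal S$ has no diamond exactly when all its intervals are chains. An acyclic poset without a bowtie is of \emph{Y-class}. If it also contains no Y-poset and no dual of one, it is of \emph{W-class}.

\subsection{Monotonicity for continuous-time Markov processes}\label{s:markov}

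Consider a Markov process on $\mathcal S$ with generator $L$. We regard the row $L_x=L(x,\cdot)$ as a signed measure of total mass zero. The process is \emph{stochastically monotone} if the rows of $e^{tL}$ form a stochastically monotone system for every $t\ge0$. It is \emph{realizably monotone} if there is a Markov process $\xi_t$ on the monotone self-maps of $\mathcal S$, started at the identity, such that each $\xi_t(x)$ is a Markov process with generator $L$. The second property implies the first, and \emph{monotonicity equivalence} means that the converse holds for every $L$. Equivalence is unaffected by passing to the dual poset.

These are the only results that we quote.

\begin{theorem}\label{t:quoted}\leavevmode
\begin{enumerate}
\item[\rm(a)] {\rm(Strassen~\cite{strassen}; see also~\cite{kko}.)} Probability measures $\mu\preceq\nu$ on a finite poset have a coupling supported on $\{(u,v):u\le v\}$.
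\item[\rm(b)] {\rm(Massey~\cite{massey}; see~\cite[Proposition~2.2]{dlm}.)} The process is stochastically monotone if and only if $L_x(U)\le L_y(U)$ whenever $x\le y$ and $U$ is an up-set containing both or neither of $x,y$.
\item[\rm(c)] {\rm(\cite[Proposition~2.1]{dlm}.)} The process is realizably monotone if and only if
$L_x=\sum_\varphi\gamma(\varphi)(\delta_{\varphi(x)}-\delta_x)$ for all $x$, with nonnegative weights $\gamma$ on the monotone self-maps of $\mathcal S$.
\end{enumerate}
\end{theorem}

Adding $\lambda\delta_x$ to each row $L_x$ does not affect the inequalities in~(b). For large $\lambda$ it makes the rows nonnegative and supplies the missing inequalities, those with $x\notin U$ and $y\in U$. By~(b) and~(c), therefore, the process is stochastically (respectively, realizably) monotone if and only if the system $(L_x+\lambda\delta_x:x\in\mathcal S)$ is so for large $\lambda$.

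The next lemma is the argument behind~\cite[Theorem~4.1]{fm}.

\begin{lemma}\label{l:glue}
Let $P$ be a stochastically monotone system. Suppose that the Hasse diagram of its index poset is obtained from that of $\mathcal A$ by repeatedly adding a leaf. If $(P_\alpha:\alpha\in\mathcal A)$ is realizably monotone, then so is $P$.
\end{lemma}

\begin{proof}
Normalize the masses and start from a random monotone map $\xi$ on $\mathcal A$ with the given marginals. When a leaf $y$ is attached to $x$, take an ordered coupling of $P_x$ and $P_y$, and draw $\xi(y)$ from its conditional law given $\xi(x)$. The final map has the right marginals and is monotone along every edge.
\end{proof}

Taking $\mathcal A$ to be a point proves equivalence for acyclic posets.

For necessity we argue as follows. Suppose that equivalence holds, and let $(P_x:x\in\mathcal S)$ be a stochastically monotone system of mass $\lambda$. The generator $L_x=P_x-\lambda\delta_x$ then has a representation as in Theorem~\ref{t:quoted}(c). We consider only the maps $\varphi$ of positive weight, and write $[x\to u]$ for the set of those with $\varphi(x)=u$. Then
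\begin{equation}\label{e:weight}
 [x\to u]\text{ has weight }P_x(u)\quad\text{for }u\ne x.
\end{equation}
In particular, \emph{$\varphi(x)$ is either $x$ or a point in the support of $P_x$}. This will be used without further comment.

\section{Posets without a diamond}

\begin{definition}\label{d:y}
Suppose that $S$ consists of a complete bipartite graph, in which each of $b_1,\dots,b_n$ covers each of $a_1,\dots,a_m$ $(m,n\ge2)$, and of disjoint trees, one attached at each of these vertices. Replace the edges $a_ib_j$ by a new element $c$ that covers every $a_i$ and is covered by every $b_j$. This gives an acyclic poset $\hat{\mathcal S}$ having $\mathcal S$ as an induced subposet. Let $\mathcal S_1$ consist of $c$ and the trees at the $a_i$, and let $\mathcal S_2$ consist of $c$ and the trees at the $b_j$. If both are of Y-class, $\mathcal S$ is a \emph{Y-glued bipartite}.
\end{definition}

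This is the class of~\cite[Definition~2.3]{m}. The acyclic extension and the unique maximal bipartite subgraph required there are built into the description above.

\begin{proposition}\label{p:y}
A non-acyclic poset without a diamond has monotonicity equivalence if and only if it is a Y-glued bipartite.
\end{proposition}

\subsection{The proof of necessity}

The two lemmas below hold whether or not $\mathcal S$ has a diamond. Call an edge \emph{cyclic} if it lies on a cycle of $S$.

\begin{lemma}\label{l:swap}
Assume monotonicity equivalence. Let $xy$ be a cyclic edge with $x<y$, and suppose that every interval containing $x$ and $y$ is a chain. Then $\mathcal S$ has a bowtie $(x,z;y,w)$.
\end{lemma}

\begin{proof}
Let $U$ be the set of elements reachable from some $u\le x$ by an upward path, possibly of length zero, that avoids the edge $xy$. No $v\ge y$ belongs to $U$. Otherwise two different upward paths would join some $u\le x$ to $v$, and $[u,v]$ would not be a chain. Put
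\[
 t(z)=\begin{cases}y&\text{if }z\in U,\\ x&\text{if }z\notin U,\end{cases}
 \qquad\qquad P_z=\delta_z+\delta_{t(z)}.
\]
The map $t$ has no fixed point and is monotone along every edge except $xy$. Since $P_x=P_y$, the system is stochastically monotone.

Each set $E_z=[z\to t(z)]$ has weight $1$. A monotone map cannot exchange $x$ and $y$, so $E_x\ne E_y$. Going around the rest of the cycle, we find another edge $zw$, with $z<w$, such that $E_z\ne E_w$. As the weights are equal, neither of these sets contains the other. A map in $E_z\setminus E_w$ shows that $t(z)\le w$, and a map in $E_w\setminus E_z$ shows that $z\le t(w)$.

If $t(z)=t(w)$, this element would lie strictly between $z$ and $w$, which is impossible. Hence $z\notin U$ and $w\in U$, and the two inequalities read $x\le w$ and $z\le y$. From $z\notin U$ and $w\in U$ we also get $z\not\le x$ and $y\not\le w$. Finally, since $y$ covers $x$, the relation $x<z$ would give $y=z\le w$, and $w<y$ would give $x=w\ge z$. Thus $x\parallel z$ and $y\parallel w$.
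\end{proof}

Call a bowtie \emph{hollow} if no element lies above both its bottoms and below both its tops.

\begin{lemma}\label{l:hollow}
Assume monotonicity equivalence, and let $(a_1,a_2;b_1,b_2)$ be a hollow bowtie. Then every element $h$ of every bowtie satisfies $h\ge a_1,a_2$ or $h\le b_1,b_2$.
\end{lemma}

\begin{proof}
By duality we may take $h$ to be a top of a bowtie $(e,f;g,h)$. If the assertion fails, relabel so that $a_1\not\le h$ and $h\not\le b_1$. Set
\begin{align*}
 P_{a_1}&=\delta_e+\delta_f+\delta_g, & P_{b_1}&=\delta_e+\delta_g+\delta_h,\\
 P_{a_2}&=\delta_e+\delta_f+\delta_h, & P_{b_2}&=\delta_f+\delta_g+\delta_h.
\end{align*}
Then $\frac32(\delta_e+\delta_f)\preceq P_{a_i}\preceq P_{b_j}\preceq\frac32(\delta_g+\delta_h)$ for all $i,j$. Extend the system to $\mathcal S$ as follows. If $x$ is below neither $b_j$, put $P_x=\frac32(\delta_g+\delta_h)$. If $x\le b_j$ for exactly one $j$, put $P_x=P_{b_j}$. If $x\le b_1,b_2$, then $x\ge a_i$ for at most one $i$; put $P_x=P_{a_i}$ if there is such an $i$, and $P_x=\frac32(\delta_e+\delta_f)$ otherwise. The extended system is stochastically monotone.

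Our assumptions give $b_1\ne e$, $b_2\ne f$ and $a_2\ne h$. So the sets
\[
 [b_1\to e],\qquad[b_2\to f],\qquad[a_2\to h]
\]
have weight $1$ each. They are disjoint, because $\varphi(a_2)\le\varphi(b_j)$ and $\varphi(a_1)\le\varphi(b_j)$ for $j=1,2$, while $h\not\le e,f$ and no element of $\{e,f,g,a_1\}$ is below both $e$ and $f$. On the third set $\varphi(b_1)=h$. Hence on all three $\varphi(a_1)\le h$, which forces $\varphi(a_1)\in\{e,f\}$. But $a_1\notin\{e,f\}$, so by~\eqref{e:weight} the maps with this property have total weight only $2$.
\end{proof}

Now suppose that equivalence holds, that $S$ has a cycle, and that all intervals are chains. By Lemma~\ref{l:swap}, each cyclic edge joins a bottom and a top of some bowtie. This bowtie is hollow, since nothing lies strictly between the ends of an edge.

We claim that for any two hollow bowties $(x,x';y,y')$ and $(a_1,a_2;b_1,b_2)$ we have $x<b_1,b_2$. If not, then $x\ge a_1$ by Lemma~\ref{l:hollow}. The same lemma, with the two bowties exchanged, shows that each $b_j$ is above $x$ or below $y$. In the latter case $b_j$ and $x$ both lie in the chain $[a_1,y]$. So $x$ is comparable with both $b_1$ and $b_2$. As $b_1\parallel b_2$ and $x$ is not below both, it is above both. Then $[a_1,x]$ is not a chain, a contradiction.

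Let $A^-$ and $A^+$ be the sets of lower and upper ends of cyclic edges. By the claim, every $a\in A^-$ is strictly below every $b\in A^+$. In particular $A^-\cap A^+=\varnothing$. We show that $ab$ is itself a cyclic edge. Choose cyclic edges $ay$ and $xb$, so that $y\in A^+$ and $x\in A^-$. We may assume $x\ne a$ and $y\ne b$. Take upward paths from $a$ to $b$ and from $x$ to $y$. They are disjoint, since a common vertex would lie in $[a,y]\cap[x,b]=\{a,y\}\cap\{x,b\}=\varnothing$. With the two chosen edges they therefore form a cycle. An interior vertex of the first path would belong to $A^-\cap A^+$, so that path is a single cyclic edge.

The cyclic edges thus form the complete bipartite graph on $A^-=\{a_1,\dots,a_m\}$ and $A^+=\{b_1,\dots,b_n\}$, and $m,n\ge2$ because it contains a cycle. No other edge lies on a cycle, so the rest of $S$ consists of disjoint trees attached at these vertices. Form $\hat{\mathcal S}$, $\mathcal S_1$ and $\mathcal S_2$ as in Definition~\ref{d:y}.

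Suppose that $\mathcal S_1$ has a bowtie. Intervals of $\hat{\mathcal S}$ are chains, so one of its tops, say $h$, satisfies $h\not\le c$. Since $c$ is maximal in $\mathcal S_1$, we have $h\parallel c$. If the other top is $c$, replace it by $b_1$. Then $h$ lies in a bowtie of $\mathcal S$, and Lemma~\ref{l:hollow} gives $h\ge a_1,a_2$ or $h\le b_1,b_2$. In either case one of the two corresponding monotone paths in the tree $\hat S$ passes through $c$, contrary to $h\parallel c$. Hence $\mathcal S_1$ is of Y-class, and dually so is $\mathcal S_2$. \qed

\subsection{The proof of sufficiency}

Let $\mathcal S$ be a Y-glued bipartite and let $L$ generate a stochastically monotone process. Choose $\lambda$ so that $P_x=L_x+\lambda\delta_x$ is a stochastically monotone system, and view the $P_x$ as measures on $\hat{\mathcal S}$.

\begin{lemma}\label{l:insert}
There is a signed measure $\mu$ of total mass $\lambda$ on $\hat{\mathcal S}$, nonnegative away from $c$, such that $P_{a_i}\preceq\mu\preceq P_{b_j}$ for all $i,j$.
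\end{lemma}

\begin{proof}
Root the tree $\hat S$ at $c$. For $v\ne c$ let $T_v$ consist of $v$ and its descendants. Call $v$ \emph{rising} if it covers its parent, and \emph{falling} otherwise; $T_v$ is accordingly an up-set or a down-set. Working inward from the leaves, define
\[
 r_v=\begin{cases}\max_iP_{a_i}(T_v)&\text{if $v$ is rising,}\\
 \max_jP_{b_j}(T_v)&\text{if $v$ is falling,}\end{cases}
 \qquad m_v=\max\Bigl\{r_v,\ \sum_w m_w\Bigr\},
\]
where $w$ runs over the children of $v$. Put $\mu(v)=m_v-\sum_wm_w\ge0$, and let the total mass determine $\mu(c)$. Then $\mu(T_v)=m_v\ge r_v$.

We prove the following two dual statements together by induction.
\begin{itemize}
\item If $v$ is rising, then $m_v\le P_{b_j}(T_v)$ for all $j$. If also $\{u:u\ge v\}$ is a chain, then $m_v=r_v$.
\item If $v$ is falling, then $m_v\le P_{a_i}(T_v)$ for all $i$. If also $\{u:u\le v\}$ is a chain, then $m_v=r_v$.
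\end{itemize}
Let $v$ be rising. Stochastic monotonicity gives $r_v\le P_{b_j}(T_v)$ for all $j$.

If $\{u:u\ge v\}$ is a chain, then $v$ has at most one rising child $w$, and $m_w=r_w=P_{a_i}(T_w)$ for some $i$. (If there is no such child, take any $i$.) Every falling child $w'$ has $m_{w'}\le P_{a_i}(T_{w'})$ for this $i$. The sum over the children is thus at most $P_{a_i}(T_v)\le r_v$, and $m_v=r_v$.

Otherwise $v$ has no falling child. Indeed, such a child, the parent of $v$, and two incomparable elements above $v$ would form a bowtie in $\mathcal S_1$ or $\mathcal S_2$. So $\sum_wm_w\le\sum_wP_{b_j}(T_w)\le P_{b_j}(T_v)$ for all $j$. This completes the induction.

We now have $P_{a_i}(T_v)\le\mu(T_v)\le P_{b_j}(T_v)$ for rising $v$, and the reverse inequalities for falling $v$. For any up-set $U$,
\[
 \mathbf 1_U=\mathbf 1_U(c)+\sum_{v\ne c}\bigl(\mathbf 1_U(v)-\mathbf 1_U(\text{parent of }v)\bigr)\mathbf 1_{T_v},
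\]
and the coefficient of $\mathbf 1_{T_v}$ is nonnegative for rising $v$ and nonpositive for falling $v$. The lemma follows.
\end{proof}

For large $\lambda'$, the measures $P_x+\lambda'\delta_x$ $(x\in S)$ and $\mu+\lambda'\delta_c$ are nonnegative and form a stochastically monotone system indexed by the acyclic poset $\hat{\mathcal S}$. By Lemma~\ref{l:glue} it is realizably monotone. The maps of positive weight send $S$ into $S$, because the measures indexed by $S$ put no mass at $c$. Restricting these maps to $\mathcal S$ shows that $(L_x+(\lambda+\lambda')\delta_x:x\in\mathcal S)$ is realizably monotone. This proves Proposition~\ref{p:y}. \qed

\section{Posets with a diamond}

\begin{definition}\label{d:w}
Suppose that $S$ consists of the four edges of a diamond $\mathcal A=(a,b,c,d)$ and of disjoint posets $\mathcal W_\alpha$ of W-class, one attached at each $\alpha\in\mathcal A$. We call $\mathcal S$ a \emph{W-glued diamond} if $a$ is minimal in $\mathcal W_a$, $d$ is maximal in $\mathcal W_d$, and each of $b,c$ is minimal or maximal in its own $\mathcal W_\alpha$.
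\end{definition}

This is the explicit form of~\cite[Definition~3.1]{m} given in~\cite[Section~3.3]{m}. The conditions on the four points of attachment say that the posets forbidden there do not occur.

\begin{proposition}\label{p:w}
A poset containing a diamond has monotonicity equivalence if and only if it is a W-glued diamond.
\end{proposition}

\subsection{The proof of necessity}

Throughout this subsection equivalence holds and $\mathcal A=(a,b,c,d)$ is a diamond. The next lemma applies to any diamond, and may also be used in dual form or with $b$ and $c$ exchanged.

\begin{lemma}\label{l:tests}\leavevmode
\begin{enumerate}
\item[\rm(a)] If $e,f<g,h$ with $g\parallel h$ and $f\not\le e$, then $a\le e$, or $c\le g$, or $b\le h$.
\item[\rm(b)] Under the same hypothesis, $f\le b$, or $f\le c$, or $g,h\le d$.
\item[\rm(c)] If $(e,p,q,g)$ is a diamond, then $p=c$ or $p$ is comparable with $b$.
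\item[\rm(d)] If $x<y$, $x<d$ and $a<y$, then $a\le x$, or $y\le d$, or $x\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each row below is a stochastically monotone system indexed by $\mathcal A$.
\[
\begin{array}{c|cccc}
 &P_a&P_b&P_c&P_d\\ \hline
 \text{(a), (b)}&\delta_e+\delta_f&\delta_e+\delta_g&\delta_e+\delta_h&\delta_g+\delta_h\\
 \text{(c)}&\delta_e+\delta_p&\delta_p+\delta_q&\delta_e+\delta_g&\delta_p+\delta_g\\
 \text{(d)}&\delta_a+\delta_x&\delta_x+\delta_y&\delta_a+\delta_y&\delta_d+\delta_y
\end{array}
\]
Extend it to $\mathcal S$ by letting $P_z$ be $P_a$, $P_b$, $P_c$ or $P_d$ according as $z$ is below both of $b,c$, below $b$ only, below $c$ only, or below neither. This preserves stochastic monotonicity. In each part suppose that the conclusion fails. Then every set $[\alpha\to u]$ named below has $u\ne\alpha$, and so has weight $1$ by~\eqref{e:weight}.

(a) If $\varphi(d)=g$, then $\varphi(c)=e$ and hence $\varphi(a)=e$. If $\varphi(d)=h$, then $\varphi(b)=e$ and again $\varphi(a)=e$. So $[a\to e]$ contains the disjoint sets $[d\to g]$ and $[d\to h]$, which is impossible.

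(b) A map in $[a\to f]$ has $\varphi(b)=g$ and $\varphi(c)=h$. None of the possible values $g,h,d$ of $\varphi(d)$ is above both.

(c) If $\varphi(a)=p$ or $\varphi(d)=p$, then $\varphi(b)$ is comparable with $p$ and so equals $p$. Both cannot happen, since $\varphi(c)\in\{e,g,c\}$ differs from $p$. So $[b\to p]$ contains the disjoint sets $[a\to p]$ and $[d\to p]$.

(d) If $\varphi(b)=x$, then successively $\varphi(a)=x$, $\varphi(c)=y$ and $\varphi(d)=y$. If $\varphi(b)=y$, then also $\varphi(d)=y$. So $[d\to y]$ contains the disjoint sets $[b\to x]$ and $[b\to y]$.
\end{proof}

We derive Definition~\ref{d:w} in four steps.

\smallskip\noindent\emph{Step 1: the diamond is unique.}
Let $e<b,c$. Part~(a) with $(f,g,h)=(a,b,c)$ gives $a\le e$. Applied to the diamond $(e,b,c,d)$, the same argument gives $e\le a$. So $a$ is the only common lower bound of $b$ and $c$, and dually $d$ is the only common upper bound. In particular $a$ is minimal and $d$ is maximal in $\mathcal S$, and no other element is comparable with both $b$ and $c$.

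By~(c), a middle element of any diamond is $b$ or $c$, or is comparable with both. The last possibility is excluded, since a middle element is neither minimal nor maximal. Hence $\mathcal A$ is the only diamond. An element of $[a,d]$ outside $\mathcal A$ would be incomparable with $b$ or $c$ and would give a second diamond. Thus $[a,d]=\mathcal A$, the four sides of $\mathcal A$ are edges of $S$, and every other interval is a chain.

\smallskip\noindent\emph{Step 2: there is no bowtie.}
Suppose there is one. By~(b), both its bottoms are below $d$. They cannot both be above $a$, for they would then be $b$ and $c$, which have only one common upper bound. So some bottom $x$ has $x<d$ and $a\not\le x$. Dually, some top $y$ has $a<y$ and $y\not\le d$. By Step~1, $x$ is not below both $b$ and $c$; say $x\not\le c$. This contradicts~(d).

\smallskip\noindent\emph{Step 3: the rest of $S$ consists of four trees.}
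By Steps~1 and~2 and Lemma~\ref{l:swap}, the only cyclic edges are those of $\mathcal A$. Deleting them leaves four disjoint trees $\mathcal W_\alpha$, $\alpha\in\mathcal A$. If $b$ had both a lower cover $x$ and an upper cover $y$ in $\mathcal W_b$, then $(a,x;d,y)$ would be a bowtie. So $b$ is minimal or maximal in $\mathcal W_b$, and the same holds for $c$ in $\mathcal W_c$.

\smallskip\noindent\emph{Step 4: the trees are of W-class.}
They have no bowtie, so by duality it remains to exclude a Y-poset. If $\mathcal W_\alpha$ contained one, some $f$ would have a lower cover $e$ and two upper covers $g,h$ in $\mathcal W_\alpha$. By Steps~1 and~3, $f\notin\mathcal A$. Since $(f,g,h,d)$ is not a diamond, (b) gives $f<b$ or $f<c$; say $f<b$. Choose the two upper covers of $f$ anew so that $g\le b$. Then $c\not\le g$ because $b\parallel c$, and $b\not\le h$ because $g\parallel h$. Also $a\not\le e$, because $b$ covers $a$. This contradicts~(a). \qed

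\subsection{The proof of sufficiency}

Let $\mathcal S$ be a W-glued diamond. Definition~\ref{d:w} implies the following property and its dual:
\begin{equation}\label{e:branch}
\parbox{0.8\textwidth}{an element with more than one upper cover is either minimal, or is one of $b,c$ and has only $a$ below it.}
\end{equation}

Let $\mathcal K$ be the cone of families $L=(L_\alpha:\alpha\in\mathcal A)$ of signed measures on $\mathcal S$, each of total mass zero, that satisfy
\begin{equation}\label{e:cone}
 L_\alpha(u)\ge0\quad(u\ne\alpha),\qquad\qquad L_\alpha(U)\le L_\beta(U).
\end{equation}
The second inequality is imposed for each of the four edges $\alpha<\beta$ of $\mathcal A$ and each up-set $U$ containing both or neither of $\alpha,\beta$. The rows indexed by $\mathcal A$ of a stochastically monotone generator form an element of $\mathcal K$. For a map $\varphi:\mathcal A\to\mathcal S$, put $D^\varphi_\alpha=\delta_{\varphi(\alpha)}-\delta_\alpha$.

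\begin{lemma}\label{l:peel}
For each nonzero $L\in\mathcal K$ there is a monotone map $\varphi:\mathcal A\to\mathcal S$, other than the inclusion, such that $D^\varphi$ attains equality in~\eqref{e:cone} wherever $L$ does.
\end{lemma}

\begin{proof}
Let $V_\alpha=\{\alpha\}\cup\{u:L_\alpha(u)>0\}$. For an edge $\alpha<\beta$ of $\mathcal A$, call an up-set $U$ \emph{tight} if it contains both or neither of $\alpha,\beta$ and $L_\alpha(U)=L_\beta(U)$. Write $u\sqsubseteq_{\alpha\beta}v$ if $u\le v$ and no tight up-set contains $v$ without $u$. What we need is a map other than the inclusion with
\[
 \varphi(\alpha)\in V_\alpha\ \text{ for all }\alpha,\qquad
 \varphi(\alpha)\sqsubseteq_{\alpha\beta}\varphi(\beta)\ \text{ for all four edges.}
\]
The relation $\sqsubseteq_{\alpha\beta}$ is reflexive and transitive, and $\alpha\sqsubseteq_{\alpha\beta}\beta$. It has two further properties.
\begin{enumerate}
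\item[(R1)] If $u\sqsubseteq_{\alpha\beta}v$ and $u\le u'\le v'\le v$, then $u'\sqsubseteq_{\alpha\beta}v'$.
\item[(R2)] Each $u\in V_\alpha$ has some $v\in V_\beta$ with $u\sqsubseteq_{\alpha\beta}v$, and each $v\in V_\beta$ has some such $u\in V_\alpha$.
\end{enumerate}
The first is immediate. For the second, take $\lambda$ large and apply Strassen's theorem to $L_\alpha+\lambda\delta_\alpha\preceq L_\beta+\lambda\delta_\beta$. These measures have supports $V_\alpha$ and $V_\beta$. They agree on each tight $U$, so an ordered coupling gives no mass to pairs with $u\notin U$ and $v\in U$.

Suppose first that $V_a=\{a\}$ and $V_d=\{d\}$. As $L\ne0$, we may assume that $V_b$ contains some $u\ne b$. By~(R2), $a\sqsubseteq_{ab}u\sqsubseteq_{bd}d$. So the map that sends $b$ to $u$ and fixes $a,c,d$ will do.

In the remaining case, repeatedly delete leaves of $S$ that belong to no $V_\alpha$, and let $\mathcal S_0$ be the result. This changes neither the order among the remaining elements nor the validity of~\eqref{e:branch} and its dual. We claim that, up to duality and the exchange of $b$ and $c$, there is an element $\ell\in V_d\setminus\{d\}$ such that $C=\{u\in S_0:u\le\ell\}$ has these properties:
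\begin{enumerate}
\item[(C1)] $C$ is a chain and $c\notin C$. If $b\in C$, then $a$ is the only element of $C$ below $b$.
\item[(C2)] If $u\in C$ is neither $b$ nor the least element of $C$, then every element of $\mathcal S_0$ above $u$ lies in $C$.
\end{enumerate}
If $\mathcal S_0=\mathcal A$, we may assume $V_d\ne\{d\}$. Any $\ell\in V_d\setminus\{d\}$ then works, with $C=\{a\}$ or $C=\{a,b\}$.

Otherwise let $\ell$ be a leaf of $S_0$, which we may assume maximal in $\mathcal S_0$. It lies in some $V_\alpha$, and hence in $V_d$ by~(R2) and maximality. Every element below $\ell$ has an upper cover other than $d$, so by the dual of~\eqref{e:branch} it has at most one lower cover. The leaf $\ell$ has just one. Thus $C$ is a chain, and we may assume $c\notin C$. If $b\in C$, then $b$ has two upper covers, and~\eqref{e:branch} gives the rest of~(C1). By~\eqref{e:branch} again, no element of $C$ except $b$ and the least one has more than one upper cover. This gives~(C2).

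Now define
\[
 \varphi(d)=\ell,\qquad\varphi(\beta)=\max(V_\beta\cap C)\quad(\beta=b,c).
\]
By~(R2), some element of $V_\beta$ is $\sqsubseteq_{\beta d}\ell$, and it lies in $C$. So the maximum exists, and $\varphi(\beta)\sqsubseteq_{\beta d}\ell$ by~(R1). Using~(R2) again, choose $u_b,u_c\in V_a$ with $u_\beta\sqsubseteq_{a\beta}\varphi(\beta)$. Both lie in $C$; let $u$ be the larger.

If $u\le\varphi(b)$ and $u\le\varphi(c)$, then~(R1) allows us to take $\varphi(a)=u$. These inequalities certainly hold if $u$ is the least element of $C$. They also hold if $u$ is as in~(C2), for by~(R2) each of $V_b,V_c$ has an element $\ge u$, and that element lies in $C$.

Only $u=b$ remains. Then $\varphi(b)\ge b$ since $b\in V_b\cap C$, so the inequalities can fail only if $\varphi(c)=a$. In that case $u_c=a$ and $u_b=b$. We take $\varphi(a)=a$, which works because $a\sqsubseteq_{ac}a$ and $a\sqsubseteq_{ab}b\sqsubseteq_{ab}\varphi(b)$.

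Since $\varphi(d)\ne d$, the map is not the inclusion.
\end{proof}

We finish with the subtraction argument familiar from Birkhoff's theorem on doubly stochastic matrices. Let $L$ generate a stochastically monotone process on $\mathcal S$, and consider its four rows indexed by $\mathcal A$. If they are not all zero, take $\varphi$ from Lemma~\ref{l:peel}. Subtracting $\varepsilon D^\varphi$ preserves every equality in~\eqref{e:cone}, so the difference lies in $\mathcal K$ for small $\varepsilon>0$. It does not for large $\varepsilon$, because $\varphi(\alpha)\ne\alpha$ for some $\alpha$. At the largest admissible $\varepsilon$, one more of the finitely many inequalities becomes an equality. Repeating this, we reach zero after finitely many steps, and so
\[
 L_\alpha=\sum_\varphi\gamma(\varphi)(\delta_{\varphi(\alpha)}-\delta_\alpha),\qquad\alpha\in\mathcal A,
\]
with nonnegative weights on monotone maps $\mathcal A\to\mathcal S$.

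For $\lambda\ge\sum_\varphi\gamma(\varphi)$, give the additional weight $\lambda-\sum_\varphi\gamma(\varphi)$ to the inclusion. This shows that $(L_\alpha+\lambda\delta_\alpha:\alpha\in\mathcal A)$ is realizably monotone. When $\lambda$ is large, the whole system $(L_x+\lambda\delta_x:x\in\mathcal S)$ is stochastically monotone, and therefore realizably monotone by Lemma~\ref{l:glue}. This proves Proposition~\ref{p:w}, and with it Proposition~\ref{main}. \qed

\end{document}
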